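\documentclass[reqno]{amsart}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Failure of the Inviscid Limit for Stagnation Flows]
{Failure of the Inviscid Limit for Stagnation Flows between No-slip Plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier--Stokes equations between two fixed flat plates with the no-slip condition, in the classical class of flows whose horizontal velocity is linear in the horizontal variables. These flows have infinite energy. We prove that the vanishing viscosity limit fails in this class. In three dimensions, with no force, we give one smooth axisymmetric initial velocity, vanishing near the plates, whose Euler solution is smooth for all time and is not the limit of the viscous solutions in the local $L^2$ norm. In two dimensions, for a fluid starting from rest under one smooth force, all the solutions are global, and the local energy of the viscous ones is unbounded on a fixed time interval as the viscosity tends to zero. The proofs rest on the equation satisfied on the axis of symmetry. The same method establishes the finite-time collision of the boundary layers on an impulsively rotated sphere, predicted by Banks and Zaturska in 1979, together with its blowup rate.
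\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

An incompressible fluid in the channel $\R^d\times(0,1)$, $d=1,2$, with horizontal velocity $u$ and vertical velocity $w$, obeys the Navier--Stokes equations
\begin{align}
&u_t+u\cdot\nabla u+wu_z+\nabla\pi=\nu(\Delta u+u_{zz})+\mathbf f,\label{NS-1}\\
&w_t+u\cdot\nabla w+ww_z+\pi_z=\nu(\Delta w+w_{zz}),\label{NS-2}\\
&\nabla\cdot u+w_z=0.\label{NS-3}
\end{align}
Here $\nabla$ and $\Delta$ act on $x\in\R^d$. For $\nu>0$ one imposes the no-slip condition $u=0$, $w=0$ at $z=0,1$. For the Euler equations, $\nu=0$, one imposes only $w=0$. The inviscid limit problem asks whether, for a fixed smooth initial velocity and force, the viscous solutions converge to the Euler solution for as long as the latter is smooth (see the survey \cite{MM}). For flows of finite energy, Kato \cite{Kato} showed that convergence is equivalent to the vanishing of the dissipation in a strip of width proportional to $\nu$ along the boundary. Convergence holds for a short time if the data are analytic \cite{SC}, or if the initial vorticity vanishes near the boundary \cite{Maekawa}. An upper bound on the possible discrepancy is given in \cite{VY}. In the negative direction, Prandtl's expansion is unstable under small $\nu$-dependent perturbations \cite{Grenier,GN}, but the disturbances constructed there still tend to zero in $L^2$. For recent computations, see \cite{CB}.

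For the question of singularity formation, the first answers came from flows that are linear in some of the variables \cite{CISY,Constantin}. Cao, Ibrahim, Nakanishi and Titi \cite{CINT} showed that the one-dimensional equation governing such flows is also the exact trace of the inviscid primitive equations on a line of symmetry. They assumed a solution to be smooth, and obtained a contradiction from the blowup of its trace. E and Engquist \cite{EE} had argued in a similar way for the Prandtl equation. Their result was extended to nonzero outer flows by Kukavica, Vicol and Wang \cite{KVW}, and the singularity of the trace was described in \cite{GV,CGIM}. In these Prandtl results a large boundary layer is present in the initial data, so they do not decide the inviscid limit for data independent of $\nu$. The blowup of layers that are created by the motion itself has been observed numerically at oscillating stagnation points \cite{MD,RV}, on a reversed disc \cite{BS}, and at the equator of a sphere set suddenly in rotation \cite{BZ,SS,vD}.

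In this paper we apply the strategy of \cite{CINT} to the inviscid limit. We assume convergence, and deduce that the trace on the axis blows up, which contradicts the assumption. This answers the question in the negative for two classical families of exact solutions: the swirling flows of von K\'arm\'an \cite{vK} without force, and the planar stagnation flows with a force. To our knowledge, these are the first proved examples in which no-slip solutions with fixed smooth data and a smooth boundary fail to converge, in the local $L^2$ norm, to a smooth Euler solution. Like the examples of \cite{CISY,Constantin}, they grow linearly in $x$. We do not settle the problem for flows of finite energy.

The reduced equation is derived in section \ref{S-2}. In section \ref{S-3} we prove a Riccati inequality for it, using a weighted average as in \cite{KVW}. The new ingredient is a weight that follows the Euler flow and is deformed in time, so that the flux through the wall becomes a positive source and no initial layer is needed. The counterexamples are given in section \ref{S-4}. In section \ref{S-5} we use the same weight to prove the singularity found by Banks and Zaturska \cite{BZ} on the rotating sphere, for which we know of no earlier proof.

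\section{Derivation of the reduced equation}\label{S-2}

We consider flows of the form
\begin{equation}\label{ansatz}
u=-h(z,t)\,x+b(z,t)\,x^\perp,\qquad w=d\,V,\qquad V(z,t)=\int_0^zh(z',t)\,dz',
\end{equation}
with force $\mathbf f=-f(z,t)\,x$ and pressure $\pi=\frac12p(t)|x|^2+\pi_0(z,t)$. Here $x^\perp=(-x_2,x_1)$ if $d=2$, and $b=0$ if $d=1$. Equation \eqref{NS-3} holds identically, and \eqref{NS-2} determines $\pi_0$. Equation \eqref{NS-1} is equivalent to its horizontal gradient on the axis $x=0$, which reads
\begin{align}
&h_t+dVh_z=h^2+g+p(t)+\nu h_{zz},\qquad g=f-b^2,\label{red-h}\\
&b_t+dVb_z=2hb+\nu b_{zz}.\label{red-b}
\end{align}
For $c=h+ib$ this becomes
\begin{equation}\label{red-c}
c_t+dVc_z=c^2+f+p(t)+\nu c_{zz},
\end{equation}
and the boundary conditions become
\begin{equation}\label{bc}
\int_0^1h\,dz=0,\qquad\text{and}\qquad c|_{z=0,1}=0\ \text{ if }\nu>0.
\end{equation}
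The real function $p$ is determined by the first condition in \eqref{bc}. When $d=1$ and $\nu=f=0$, one has $p=-2\int_0^1h^2dz$, and \eqref{red-h} is the reduced equation of \cite{CINT} for $W=V$.

From now on, a solution of \eqref{NS-1}--\eqref{NS-3} means a solution of the form \eqref{ansatz}. We write $\|\cdot\|$ for the norm of $L^2(0,1)$.

\begin{lemma}\label{local}
Let $\nu>0$, let $f$ be smooth, and let $c_0\in H^1_0(0,1)$ satisfy $\int_0^1\re c_0\,dz=0$. Then \eqref{red-c}--\eqref{bc} has a unique maximal solution $c\in C([0,T_\nu);H^1_0)$ with $c(0)=c_0$ and $c_t,c_{zz}\in L^2_{\rm loc}([0,T_\nu);L^2)$. It is smooth for $t>0$. If $T_\nu<\infty$, then $\int_0^{T_\nu}\|c\|^2dt=\infty$.
\end{lemma}

\begin{proof}
Project the equation orthogonally onto the real Hilbert space $\{c\in L^2:\int\re c=0\}$. This removes $p$, and turns $-\partial_{zz}$ into the positive self-adjoint operator associated with the Dirichlet form. The map $c\mapsto c^2-dVc_z$ is a bounded quadratic map from $H^1_0$ to $L^2$, and
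\[
\|c^2-dVc_z\|\le3\|c\|\,\|c_z\|.
\]
The standard theory of semilinear parabolic equations gives existence, uniqueness and smoothing, as well as continuation while $\|c_z\|$ is bounded. Testing with $c_t$ gives
\[
\nu\frac d{dt}\|c_z\|^2\le9\|c\|^2\|c_z\|^2+\|f\|^2 ,
\]
and Gronwall's inequality proves the last assertion.
\end{proof}

We will recover the pressure from the interior of the channel, which avoids estimating the wall shear. Fix $\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$. Testing \eqref{red-h} with $\zeta$ gives, for every $\nu\ge0$,
\begin{equation}\label{pressure}
p=\frac d{dt}\int_0^1h\zeta\,dz-\int_0^1\big[(d+1)h^2\zeta+d\,hV\zeta'+g\zeta+\nu h\zeta''\big]\,dz .
\end{equation}

Finally, we solve the inviscid problem for $d=2$ and $f=0$. We linearize the Riccati equation along particle paths, as in \cite{CISY,Constantin}. Let $c_0\in C_c^\infty(0,1)$ satisfy $\int\re c_0=0$, and suppose that $c_0$ takes no positive real value. For $\eta\ge0$ define $F>0$ and $t$ by
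\begin{equation}\label{F}
F^2=\int_0^1\frac{d\alpha}{|1-\eta c_0(\alpha)|^2},\qquad t=\int_0^\eta F^2\,d\eta' .
\end{equation}
Since $c_0$ vanishes on an interval, $F$ is bounded below. Hence $\eta\mapsto t$ is a diffeomorphism of $[0,\infty)$. Put $k=-F_t/F$ and
\begin{equation}\label{Euler}
Z(\alpha,t)=\frac1{F^2}\int_0^\alpha\frac{d\alpha'}{|1-\eta c_0(\alpha')|^2},\qquad
c^0(Z(\alpha,t),t)=k+\frac{c_0(\alpha)}{F^2(1-\eta c_0(\alpha))}.
\end{equation}
Each $Z(\cdot,t)$ is a diffeomorphism of $[0,1]$, so $c^0=h^0+ib^0$ is smooth for all $t\ge0$.

To see that $c^0$ solves the equation, let $J=F(1-\eta c_0)$. Then $c^0\circ Z=-J_t/J$ and $J_{tt}=(F_{tt}/F)J$. Therefore
\[
\partial_t(c^0\circ Z)=(c^0\circ Z)^2+p^0,\qquad p^0=-F_{tt}/F .
\]
Moreover $Z_\alpha=|J|^{-2}$, so $Z_{\alpha t}=2(h^0\circ Z)Z_\alpha$, that is, $Z_t=2V^0\circ Z$. This proves \eqref{red-c} with $\nu=0$, and $Z(1,t)=1$ gives \eqref{bc}. At $t=0$ we have $F=1$ and $k=-\int\re c_0=0$, so $c^0(\cdot,0)=c_0$.

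\section{A Riccati inequality for the reduced equation}\label{S-3}

We first construct the weights. The use of an algebraically decaying weight to control the nonlocal transport term comes from \cite{KVW}. Let $N=4000$ and $\eps_0=1/(30N^3)$. For $y\ge0$ and $0\le\eps\le\eps_0$, set
\[
\fy(y)=\frac{y}{(1+y^2)^{3/2}},\qquad \fy_\eps(y)=\fy(y)-\eps\fy(Ny).
\]
Then $\int_0^\infty\fy=1$, $\fy_\eps(0)=0$ and $\fy_\eps'(0)=1-N\eps>0$.

\begin{lemma}\label{weight}
We have
\begin{equation}\label{w-1}
\tfrac{29}{30}\fy\le\fy_\eps\le\fy,\qquad|\fy_\eps''|\le10\fy,\qquad
\int_0^\infty\frac{\fy(Ny)^2}{\fy(y)}\,dy\le1 .
\end{equation}
If $e\in L^\infty(0,\infty)$ is real, $E(y)=\int_0^ye$, and $d\in\{1,2\}$, then
\begin{equation}\label{w-2}
\int_0^\infty\big[(d+1)e^2\fy_\eps+d\,eE\fy_\eps'\big]\,dy\ge\frac1{10}\int_0^\infty e^2\fy\,dy .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $\fy(Ny)\le N\fy(y)$. Next,
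\[
\fy''=\frac{6y^3-9y}{(1+y^2)^{7/2}},\qquad\text{so that}\qquad|\fy''|\le\frac{9y}{(1+y^2)^{5/2}} .
\]
Consequently
\begin{equation}\label{w-3}
|\fy_\eps''-\fy''|\le\frac{9\eps N^3y}{(1+y^2)^{5/2}}\le\frac3{10}\,\frac{y+y^3}{(1+y^2)^{7/2}},
\end{equation}
which gives the second bound. The third holds because its integrand is at most $N^2y(1+N^2y^2)^{-3/2}$.

Let $\omega=\frac32y^2(1+y^2)^{-5/2}$. Since $|E|\le Cy$, there are no boundary terms in the integration by parts
\[
0\le\int_0^\infty\fy\Big(e-\frac{\omega E}{\fy}\Big)^2dy
=\int_0^\infty e^2\fy\,dy+\int_0^\infty\Big(\omega'+\frac{\omega^2}{\fy}\Big)E^2dy .
\]
A computation and \eqref{w-3} give
\[
-\frac{14}5\Big(\omega'+\frac{\omega^2}\fy\Big)=\frac{63y^3-84y}{10(1+y^2)^{7/2}}\ge\fy_\eps'' .
\]
Thus $\int E^2\fy_\eps''\le\frac{14}5\int e^2\fy$. Since $\int eE\fy_\eps'=-\frac12\int E^2\fy_\eps''$, the left side of \eqref{w-2} is at least $\big(\frac{29}{30}(d+1)-\frac75d\big)\int e^2\fy$. This coefficient is at least $\frac1{10}$ for $d\le2$.
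\end{proof}

Now let $(h^0,g^0,p^0)$ be a smooth solution of \eqref{red-h} with $\nu=0$ on $[0,1]\times[0,T]$. Assume that, for some $\delta\in(0,1)$,
\begin{equation}\label{flat}
h^0(z,t)=k(t),\qquad g^0(z,t)=0\qquad\text{for }0\le z\le\delta .
\end{equation}
In particular, $k'=k^2+p^0$. Define
\[
F(t)=\exp\Big(-\int_0^tk\,ds\Big),\qquad\eta(t)=\int_0^tF^{-2}ds,\qquad R=F^{2d+2}.
\]
Thus $F$ is the factor by which the Euler flow has stretched horizontal distances on the lower plate. Regarding $R$ as a function of $\eta$, we assume that
\begin{equation}\label{peak}
\eta(T)=2,\qquad S:=\int_0^2R\,d\eta\ge1,\qquad\int_0^1R^2d\eta\ge\frac{100}{\eps_0^2}\,S^2 .
\end{equation}
In words, the stretching has a high and narrow peak.

\begin{proposition}\label{main}
Assume \eqref{flat} and \eqref{peak}. Then there is no sequence $\nu\to0$ of solutions $(h^\nu,g^\nu,p^\nu)$ of \eqref{red-h} on $[0,T]$, with the regularity of Lemma \ref{local}, with $h^\nu(0,t)=0$ and $h^\nu(\cdot,0)=h^0(\cdot,0)$, such that
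\begin{equation}\label{conv}
\int_0^T\!\!\int_0^1\big(|h^\nu-h^0|^2+|g^\nu-g^0|\big)\,dz\,dt
+\frac1{\sqrt\nu}\int_0^T\!\!\int_0^\delta|g^\nu|\,dz\,dt\longrightarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that there is such a sequence, and drop the superscript $\nu$. Constants below are independent of $\nu$. The function $e=h-k$ and its primitive $E=V-kz$ satisfy
\begin{equation}\label{e-eq}
e_t+d(E+kz)e_z=e^2+2ke+g+p-p^0+\nu e_{zz},\qquad e(0,t)=-k ,
\end{equation}
and $e(\cdot,0)=0$ on $[0,\delta]$. We extend $e$ by zero, and $E$ by a constant, to $z>1$. Set
\[
\sigma=\frac{\eps_0F^{2d}}S,\qquad\eps(t)=\int_0^t\sigma\,ds,\qquad\la=\sqrt{\sigma/\nu},\qquad
\Phi(z,t)=F^2\la\,\fy_{\eps(t)}(\la z).
\]
Since $\int_0^TF^{2d}dt=S$, we have $0\le\eps\le\eps_0$. From $F'=-kF$ and $\la'=-dk\la$ we obtain
\begin{equation}\label{adjoint}
\Phi_t+dk(z\Phi)_z+2k\Phi+\nu\Phi_{zz}=\sigma F^2\la\big[\fy_\eps''(\la z)-\fy(N\la z)\big].
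\end{equation}
Let $\chi(z)$ be smooth, with $0\le\chi\le1$, $\chi=1$ for $z\le\delta/2$ and $\chi=0$ for $z\ge\delta$. Define
\[
G=\int_0^1e\chi\Phi\,dz,\qquad m=\int_0^1\chi\Phi\,dz,\qquad
X=\Big(\int_0^\infty e^2\la\fy(\la z)\,dz\Big)^{1/2}.
\]
Then $G(0)=0$ and $|G|\le F^2X$. Also $|m|+|m'|\le C$, because $\fy$ and $y\fy'$ are integrable.

We test \eqref{e-eq} with $\chi\Phi$. For $z\ge\delta/2$, the functions $\Phi$, $\Phi_z$ and the right side of \eqref{adjoint} are $O(1/\la)=O(\sqrt\nu)$. Moreover $|E|\le\|e\|$. We may therefore remove $\chi$ from the linear and quadratic terms, with an error $O(\sqrt\nu)(1+\|h\|^2)$. This gives
\begin{equation}\label{G-eq}
\begin{split}
G'={}&\int_0^\infty\big[(d+1)e^2\Phi+d\,eE\Phi_z\big]dz
+\sigma F^2\int_0^\infty e\la\big[\fy_\eps''(\la z)-\fy(N\la z)\big]dz\\
&-\nu k\,\Phi_z(0,t)+(p-p^0)m+\int_0^1g\chi\Phi\,dz+O(\sqrt\nu)(1+\|h\|^2).
\end{split}
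\end{equation}
The last two terms tend to zero in $L^1(0,T)$, by \eqref{conv} and the bound $\Phi\le C/\sqrt\nu$. After the change of variable $y=\la z$, Lemma \ref{weight} and the Cauchy--Schwarz inequality bound the first two terms from below by
\[
\tfrac1{10}F^2X^2-11\sigma F^2X\ge\tfrac1{20}F^2X^2-605F^2\sigma^2\ge\frac{G^2}{20F^2}-605F^2\sigma^2 .
\]

Next we treat the wall term. Since $(F^2\sigma)'=-(2d+2)kF^2\sigma$,
\begin{equation}\label{wall}
-\nu k\,\Phi_z(0,t)=-kF^2\sigma(1-N\eps)
=\frac{\big(F^2\sigma(1-N\eps)\big)'+NF^2\sigma^2}{2d+2}.
\end{equation}
As $F(0)=1$ and $\sigma(0)\le1$, the integral of \eqref{wall} over $[0,t]$ is at least $-1+\frac N6\int_0^tF^2\sigma^2$. Our choice of $N$ ensures that $\frac N6-605\ge1$.

For the pressure term, let $r=\int_0^1(h-h^0)\zeta\,dz$. Then $r(0)=0$ and $r\to0$ in $L^2(0,T)$. By \eqref{pressure} and \eqref{conv}, $p-p^0-r'\to0$ in $L^1(0,T)$. An integration by parts in time gives
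\[
\int_0^t(p-p^0)m\,ds=r(t)m(t)+o(1),
\]
uniformly on $[0,T]$.

Put $Y=G-rm$, so that $G^2\ge\frac12Y^2-r^2m^2$. Integrating \eqref{G-eq}, we find, uniformly on $[0,T]$,
\[
Y(t)\ge-1-o(1)+\int_0^tF^2\sigma^2ds+\frac1{40}\int_0^t\frac{Y^2}{F^2}\,ds .
\]
We now use $\eta$ as the time variable. We have $F^2\sigma^2dt=\eps_0^2S^{-2}R^2d\eta$. Hence, for small $\nu$, \eqref{peak} implies
\[
Y(\eta)\ge98+\frac1{40}\int_1^\eta Y^2d\eta'=:Q(\eta),\qquad1\le\eta\le2 .
\]
Then $Q'\ge Q^2/40$, and $Q$ becomes infinite no later than $\eta=1+\frac{40}{98}<2$. This is impossible, since $Y$ is continuous on $[0,2]$.
\end{proof}

\section{Failure of the inviscid limit for the Navier--Stokes equations}\label{S-4}

We can now prove our main results. We begin with the unforced problem in three dimensions.

\begin{theorem}\label{3D}
Let $d=2$ and $\mathbf f=0$. There exist $T<\infty$ and a smooth initial velocity of the form \eqref{ansatz}, independent of $\nu$ and vanishing near both plates, with the following properties. The Euler solution $(u^0,w^0)$ is smooth for all $t\ge0$. The no-slip solutions $(u^\nu,w^\nu)$, with lifespans $T_\nu$, satisfy
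\[
\liminf_{\nu\to0}\int_0^{\min(T,T_\nu)}\!\!\int_0^1\!\!\int_{|x|<1}|u^\nu-u^0|^2\,dx\,dz\,dt>0 .
\]
\end{theorem}

\begin{proof}
Let $0<\mu\le\frac1{10}$. Choose a smooth function $\theta$, with $0\le\theta\le1$, that equals one on $[\frac15,\frac25]$ and is supported within distance $\mu^2$ of this interval. Take
\[
c_0(z)=(1+i\mu)\,\theta(z)+(-1+i\mu)\,\theta(1-z).
\]
Its real part has mean zero, and it takes no positive real value. Thus \eqref{F}--\eqref{Euler} define a global smooth Euler solution. Let $T$ be the time at which $\eta=2$, and let
\[
\delta=\min_{0\le t\le T}Z(\tfrac1{30},t)>0 .
\]
Since $c_0=0$ on $[0,\frac1{10}]$, condition \eqref{flat} holds with $g^0=-(b^0)^2$. The functions $F$ and $\eta$ of section \ref{S-3} are those of \eqref{F}.

We check \eqref{peak}. For all real $s$ one has $|1-s(1+i\mu)|^2\ge\mu^2/2$. Hence the set where $0<\theta<1$ contributes at most $4$ to $F^2$. Where $\theta=0$ we have $|1-\eta c_0|\ge1$. Therefore
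\[
\frac1{5D}\le F^2\le\frac1{5D}+5,\qquad D=(1-\eta)^2+\mu^2\eta^2 .
\]
So on $0\le\eta\le2$ the function $R=F^6$ is comparable, with absolute constants, to $((1-\eta)^2+\mu^2)^{-3}$. It follows that $S$ is comparable to $\mu^{-5}$, and $\int_0^1R^2d\eta$ is comparable to $\mu^{-11}$. We fix $\mu$ so small that \eqref{peak} holds.

Note that $|u^\nu-u^0|=|x|\,|c^\nu-c^0|$. If the theorem were false, Lemma \ref{local} would give a sequence $\nu\to0$ with $T_\nu>T$ and
\begin{equation}\label{c-conv}
\int_0^T\|c^\nu-c^0\|^2dt\to0 .
\end{equation}
With $g^\nu=-(b^\nu)^2$, the first integral in \eqref{conv} then tends to zero. It remains to show that almost no swirl reaches the lower plate.

Let $A(\cdot,t)$ be the inverse of $Z(\cdot,t)$, so that $A_t+2V^0A_z=0$. Put
\[
\psi=\tfrac1{10}-A-\beta(t),\qquad\beta(t)=2\sup_{[0,1]\times[0,T]}|A_z|\int_0^t\|h^\nu-h^0\|\,ds .
\]
Then $\psi_t+2V^\nu\psi_z\le0$, and $\beta\to0$ uniformly. By \eqref{red-b}, the function $B=b^\nu\exp(\psi/\sqrt\nu)$ satisfies
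\[
\frac12\frac d{dt}\|B\|^2+\nu\|B_z\|^2\le\int_0^1(3h^\nu+\psi_z^2)B^2dz .
\]
Since $B$ vanishes at the plates,
\[
3\int_0^1h^\nu B^2dz\le C\|h^\nu\|\,\|B\|^{3/2}\|B_z\|^{1/2}
\le\nu\|B_z\|^2+C\nu^{-1/3}\|h^\nu\|^{4/3}\|B\|^2 .
\]
Initially $\psi\le0$ on the support of $c_0$, so $\|B(0)\|\le1$. By \eqref{c-conv} and Gronwall's inequality, $\|B(t)\|\le\exp(C\nu^{-1/3})$ on $[0,T]$. For small $\nu$ we have $\psi\ge\frac1{30}$ when $z\le\delta$, and so
\[
\sup_{0\le t\le T}\|b^\nu(t)\|_{L^2(0,\delta)}\le\exp\big(C\nu^{-1/3}-\tfrac1{30}\nu^{-1/2}\big).
\]
Thus \eqref{conv} holds, contrary to Proposition \ref{main}.
\end{proof}

In two dimensions we use a force, and obtain a stronger conclusion.

\begin{theorem}\label{2D}
Let $d=1$, and let the fluid start from rest. There exist a force $\mathbf f=-xf(z,t)$, with $f\in C_c^\infty((0,1)\times(0,\infty))$, and constants $T_1,\gamma>0$, with the following properties. The Euler solution is smooth and global, and is at rest for all large $t$. For every $\nu>0$ the no-slip solution is smooth and global. For all small $\nu$,
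\[
\int_0^{T_1}\!\!\int_0^1\!\!\int_{-1}^1|u^\nu|^2\,dx\,dz\,dt\ge\gamma\log\frac1\nu .
\]
\end{theorem}

\begin{proof}
Let $R(\eta)$ be one plus a nonnegative function in $C_c^\infty(0,1)$ of integral one. Then $S=3$, and the inequalities in \eqref{peak} hold if the support is short enough. Put $F=R^{1/4}$, $t=\int_0^\eta F^2d\eta'$ and $k=-F_t/F$, and let $T$ correspond to $\eta=2$. Choose a smooth function $\xi(z)$ of mean zero that equals one near $z=0$ and $z=1$. Define
\[
h^0=k\xi,\qquad p^0=k'-k^2,\qquad f=h^0_t+V^0h^0_z-(h^0)^2-p^0 .
\]
Then $f$ has the required support, $h^0$ solves the inviscid problem, and \eqref{flat} holds with $g^0=f$. Let $h$ be the viscous solution. It vanishes for small $t$, so it is smooth on $[0,T_\nu)$.

First we prove global existence, by a one-sided bound on $q=h_{zz}$. Chen and Okamoto \cite{CO} used the maximum principle for this purpose in the unforced case. Let $K=\sup(|f|+|f_{zz}|)$. Differentiating \eqref{red-h} twice gives
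\[
q_t+Vq_z-\nu q_{zz}=h_z^2+f_{zz}\ge-K .
\]
Evaluating \eqref{red-h} at either plate, and also integrating it over $(0,1)$, we find
\[
\nu q|_{z=0,1}=-p=2\|h\|^2+\int_0^1f\,dz+\nu\int_0^1q\,dz .
\]
Suppose that at some time the minimum $q_*$ of $q$ is attained at a plate. Then $\nu\int_0^1(q-q_*)\,dz\le K$. On the other hand, $\int_0^1z(1-z)q\,dz=-2\int_0^1h\,dz=0$, so
\[
-\frac{q_*}6=\int_0^1z(1-z)(q-q_*)\,dz\le\frac K{4\nu}.
\]
The minimum principle for $q+Kt$ now yields
\begin{equation}\label{semi}
\nu h_{zz}\ge-\tfrac32K-\nu Kt .
\end{equation}
Since $h$ vanishes at the plates, $M(t)=\max_zh$ is bounded on bounded time intervals, for each fixed $\nu$. So is $\|h\|$, because
\[
\frac d{dt}\|h\|^2\le3M\|h\|^2+2K\|h\| .
\]
By Lemma \ref{local}, $T_\nu=\infty$.

Next we bound $M$ in terms of the local energy. Let $T_1=T+1$ and $B_\nu=\int_0^{T_1}\|h\|^2dt$. From now on $\nu$ is small and the constants do not depend on it. Since $h$ has mean zero, its maximum is attained at an interior point. By \eqref{red-h} and \eqref{semi}, the Lipschitz function $M$ satisfies $M'\ge M^2+p-C$ almost everywhere on $[0,T_1]$. Hence, by \eqref{pressure}, the function $Y=M-\int_0^1h\zeta\,dz$ satisfies
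\[
Y'\ge\tfrac12Y^2-C_1(1+\|h\|^2).
\]
If $Y(t_0)>2+C_1(T_1+B_\nu)$ for some $t_0\le T$, then $Y$ would become infinite before the time $t_0+1$. This is impossible, and therefore
\begin{equation}\label{M}
\int_0^TM\,dt\le C(1+B_\nu).
\end{equation}

Finally we compare $h$ with $h^0$. Let $\theta$ be smooth, with $\theta(0)=0$ and $\theta=1$ on $[1,\infty)$. Set
\[
\tilde h=k(t)\Big[\xi(z)\,\theta\Big(\frac z{\sqrt\nu}\Big)\,\theta\Big(\frac{1-z}{\sqrt\nu}\Big)+a_\nu\zeta(z)\Big],
\]
where the constant $a_\nu=O(\sqrt\nu)$ makes the mean vanish. Let $\tilde V=\int_0^z\tilde h$. Then
\[
|\tilde h|+z(1-z)|\tilde h_z|\le C,\qquad|\tilde V|\le Cz(1-z),\qquad\nu\|\tilde h_z\|^2\le C\sqrt\nu .
\]
The residual $\rho=\tilde h_t+\tilde V\tilde h_z-\tilde h^2-f-p^0$ is bounded, and it is $O(\sqrt\nu)$ at distance more than $\sqrt\nu$ from the plates. Thus $\|\rho\|^2\le C\sqrt\nu$. The difference $e=h-\tilde h$ and its primitive $E$ vanish at both plates, and
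\[
e_t+Ve_z+E\tilde h_z=(h+\tilde h)e+p-p^0-\rho+\nu e_{zz}+\nu\tilde h_{zz}.
\]
We test with $e$, which removes the pressure, and use Hardy's inequality in the form $\|E\tilde h_z\|\le C\|e\|$. This gives
\[
\frac12\frac d{dt}\|e\|^2\le\int_0^1\Big(\frac32h+\tilde h\Big)e^2dz+C\|e\|^2+C\sqrt\nu
\le C(1+M)\|e\|^2+C\sqrt\nu .
\]
By \eqref{M}, we conclude that
\[
\sup_{0\le t\le T}\|h-h^0\|^2\le C\sqrt\nu\,\exp(C_2B_\nu).
\]
If $B_\nu\le(4C_2)^{-1}\log(1/\nu)$ along a sequence $\nu\to0$, then \eqref{conv} would hold with $g^\nu=g^0=f$. Proposition \ref{main} excludes this. The integral in the theorem equals $\frac23B_\nu$, so the proof is complete.
\end{proof}

\begin{remark}
Both theorems exclude convergence, along every sequence $\nu\to0$, in the local $L^2$ norm of space and time, and hence in $L^\infty_tL^2_{\rm loc}$. They make no assertion about convergence in the sense of distributions. We also do not know whether $T_\nu=\infty$ in Theorem \ref{3D}; Hou and Li \cite{HL} proved global regularity for this system with periodic conditions in $z$. In either case, the discrepancy in Theorem \ref{3D} appears while the viscous solution is still smooth.
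\end{remark}

\section{Blowup of the boundary layer on a rotating sphere}\label{S-5}

Suppose that a unit sphere in a fluid at rest starts to rotate with unit angular velocity at $t=0$. Let $\vartheta$ be the colatitude and $z>0$ the rescaled distance from the sphere. The meridional, azimuthal and normal velocities $(u,v,w)$ in the boundary layer satisfy
\begin{align*}
&u_t+uu_\vartheta+wu_z-v^2\cot\vartheta=u_{zz},\\
&v_t+uv_\vartheta+wv_z+uv\cot\vartheta=v_{zz},\\
&u_\vartheta+u\cot\vartheta+w_z=0,
\end{align*}
with $(u,v,w)=(0,\sin\vartheta,0)$ at $z=0$. For a smooth solution that is symmetric about the equator, $u$ vanishes at $\vartheta=\pi/2$. We differentiate the first equation in $\vartheta$, and denote the equatorial traces of $-u_\vartheta$, $v$ and $w$ by $h$, $b$ and $V$. This gives the closed problem of Banks and Zaturska \cite{BZ}:
\begin{equation}\label{BZ}
\begin{gathered}
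\LL h=h^2+b^2,\qquad\LL b=0,\qquad\LL=\partial_t+V\partial_z-\partial_{zz},\qquad V=\int_0^zh\,dz',\\
h|_{z=0}=0,\qquad b|_{z=0}=1,\qquad h|_{t=0}=b|_{t=0}=0 .
\end{gathered}
\end{equation}
It contains no parameter that could be taken large. The computations and formal expansions of \cite{BZ,SS,vD} indicate a singularity at a time $T_*\approx4.6$, with $h$ of order $(T_*-t)^{-1}$ and ejection velocity $V(\infty,t)$ of order $(T_*-t)^{-3/2}$.

\begin{theorem}\label{sphere}
Problem \eqref{BZ} has a unique maximal mild solution with $h,b\in L^\infty_{\rm loc}([0,T_*);L^1\cap L^\infty)$, and this solution is smooth for $t>0$. The time $T_*$ is finite. There is $\gamma>0$ such that, as $t\to T_*$,
\[
\max_zh(z,t)=\frac1{T_*-t}+O(T_*-t),\qquad V(\infty,t)\ge\frac\gamma{(T_*-t)^{3/2}} .
\]
\end{theorem}

\begin{proof}
Let $\bar b=\erfc(z/(2\sqrt t))$, and let $P_t$ be the Dirichlet heat semigroup on the half-line. The mild formulation is
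\[
h=\int_0^tP_{t-s}\big[2h^2+b^2-(Vh)_z\big]ds,\qquad
b=\bar b+\int_0^tP_{t-s}\big[hb-(Vb)_z\big]ds .
\]
On $L^1\cap L^\infty$ the operator $P_t\partial_z$ has norm at most $Ct^{-1/2}$, and $|V|\le\|h\|_{L^1}$. The contraction principle gives a unique solution, which continues while its $L^1\cap L^\infty$ norm is bounded. The functions $h$ and $b-\bar b$ tend to zero uniformly as $t\to0$. By parabolic regularity, all derivatives are bounded on compact time intervals in $(0,T_*)$. By interpolation, $h$, $b$ and their $z$-derivatives tend to zero as $z\to\infty$. The maximum principle gives $h\ge0$ and $b\le1$. It also gives $b\ge\bar b$, since $\LL\bar b=V\bar b_z\le0$.

Suppose that $T_*=\infty$. Let $a=\int_0^\infty\erfc(y/2)^2\fy(y)\,dy$, and fix $\ell>0$ with $500\ell^{-4}\le a/2$. Put
\[
G(t)=\int_0^\infty h(\ell y,t)\fy(y)\,dy,\qquad X(t)=\Big(\int_0^\infty h(\ell y,t)^2\fy(y)\,dy\Big)^{1/2}.
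\]
For $t\ge\ell^2$ we have $b(\ell y,t)\ge\erfc(y/2)$. We integrate by parts and apply Lemma \ref{weight} with $d=1$ and $\eps=0$, obtaining
\[
G'\ge\frac{X^2}{10}-\frac{10X}{\ell^2}+a\ge\frac{G^2}{20}+\frac a2 .
\]
This inequality has no solution on $[\ell^2,\infty)$. Hence $T_*<\infty$.

Next we bound $h_{zz}$ from below on $[T_*/2,T_*)$. At $z=0$ the equations give $h_{zz}=-1$ and $b_{zz}=0$. Since $\LL b_z=-hb_z$ and $h\ge0$, the maximum principle with the Neumann condition gives $|b_z|\le K$ on this interval, for some $K$. Differentiating \eqref{BZ} twice, we find
\[
\LL h_{zz}=h_z^2+2b_z^2+2bb_{zz},\qquad\LL b_{zz}=-2hb_{zz}-h_zb_z .
\]
In particular, $\LL(b_{zz}^2)\le h_z^2+K^2b_{zz}^2$. With $\kappa(t)=\exp(-(K^2+1)t)$ it follows that
\[
\LL\big(h_{zz}-\kappa b_{zz}^2\big)\ge\kappa b_{zz}^2-2|b_{zz}|\ge-1/\kappa .
\]
By the minimum principle, $h_{zz}\ge-C$ on $[T_*/2,T_*)$. Consequently $M=\max_zh$ satisfies $|M'-M^2|\le C$ almost everywhere there.

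The function $M$ is unbounded. Indeed,
\[
\frac d{dt}\int_0^\infty(h+b)\,dz\le(2M+1)\int_0^\infty(h+b)\,dz+K ,
\]
so a bound on $M$ would allow us to continue the solution past $T_*$. Since $M'\ge M^2-C$, we have $M\to\infty$ and $(1/M)'=-1+O(M^{-2})$. Integration gives the stated rate. Finally, if $h(z_0,t)=M$, then $h\ge M-C(z-z_0)^2$ for $z\ge z_0$. Hence $\int_0^\infty h\,dz\ge M^{3/2}/C$, which is the bound on $V(\infty,t)$.
\end{proof}

\begin{remark}
The exponent $3/2$ in Theorem \ref{sphere} is the one predicted in \cite{BZ}. We have not proved the matching upper bound for $V(\infty,t)$, or convergence to the predicted profile.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BZ} W.H.H. Banks and M.B. Zaturska, \emph{The collision of unsteady laminar boundary layers}, J. Engrg. Math. \textbf{13} (1979), 193--212.

\bibitem{BS} R.J. Bodonyi and K. Stewartson, \emph{The unsteady laminar boundary layer on a rotating disk in a counter-rotating fluid}, J. Fluid Mech. \textbf{79} (1977), 669--688.

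\bibitem{CB} C.S. Campolina and J. Bec, \emph{Boundary-layer detachment and infinite-Reynolds limit of two-dimensional wall-bounded flows}, arXiv:2611.15239.

\bibitem{CINT} C. Cao, S. Ibrahim, K. Nakanishi and E.S. Titi, \emph{Finite-time blowup for the inviscid primitive equations of oceanic and atmospheric dynamics}, Comm. Math. Phys. \textbf{337} (2015), 473--482.

\bibitem{CO} X. Chen and H. Okamoto, \emph{Global existence of solutions to the Proudman--Johnson equation}, Proc. Japan Acad. Ser. A \textbf{76} (2000), 149--152.

\bibitem{CISY} S. Childress, G.R. Ierley, E.A. Spiegel and W.R. Young, \emph{Blow-up of unsteady two-dimensional Euler and Navier--Stokes solutions having stagnation-point form}, J. Fluid Mech. \textbf{203} (1989), 1--22.

\bibitem{CGIM} C. Collot, T.-E. Ghoul, S. Ibrahim and N. Masmoudi, \emph{On singularity formation for the two-dimensional unsteady Prandtl system around the axis}, J. Eur. Math. Soc. \textbf{24} (2022), 3703--3800.

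\bibitem{Constantin} P. Constantin, \emph{The Euler equations and nonlocal conservative Riccati equations}, Internat. Math. Res. Notices (2000), 455--465.

\bibitem{EE} W. E and B. Engquist, \emph{Blowup of solutions of the unsteady Prandtl's equation}, Comm. Pure Appl. Math. \textbf{50} (1997), 1287--1293.

\bibitem{GV} V.A. Galaktionov and J.L. V\'azquez, \emph{Blow-up of a class of solutions with free boundaries for the Navier--Stokes equations}, Adv. Differential Equations \textbf{4} (1999), 297--321.

\bibitem{Grenier} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. \textbf{53} (2000), 1067--1091.

\bibitem{GN} E. Grenier and T.T. Nguyen, \emph{$L^\infty$ instability of Prandtl layers}, Ann. PDE \textbf{5} (2019), Paper No. 18.

\bibitem{HL} T.Y. Hou and C. Li, \emph{Dynamic stability of the three-dimensional axisymmetric Navier--Stokes equations with swirl}, Comm. Pure Appl. Math. \textbf{61} (2008), 661--697.

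\bibitem{vK} T. von K\'arm\'an, \emph{\"Uber laminare und turbulente Reibung}, Z. Angew. Math. Mech. \textbf{1} (1921), 233--252.

\bibitem{Kato} T. Kato, \emph{Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary}, in Seminar on Nonlinear Partial Differential Equations, Springer, 1984, 85--98.

\bibitem{KVW} I. Kukavica, V. Vicol and F. Wang, \emph{The van Dommelen and Shen singularity in the Prandtl equations}, Adv. Math. \textbf{307} (2017), 288--311.

\bibitem{Maekawa} Y. Maekawa, \emph{On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane}, Comm. Pure Appl. Math. \textbf{67} (2014), 1045--1128.

\bibitem{MM} Y. Maekawa and A. Mazzucato, \emph{The inviscid limit and boundary layers for Navier--Stokes flows}, in Handbook of Mathematical Analysis in Mechanics of Viscous Fluids, Springer, 2018, 781--828.

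\bibitem{MD} G.J. Merchant and S.H. Davis, \emph{Modulated stagnation-point flow and steady streaming}, J. Fluid Mech. \textbf{198} (1989), 543--555.

\bibitem{RV} N. Riley and R. Vasantha, \emph{An unsteady stagnation-point flow}, Quart. J. Mech. Appl. Math. \textbf{42} (1989), 511--521.

\bibitem{SC} M. Sammartino and R.E. Caflisch, \emph{Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space, I and II}, Comm. Math. Phys. \textbf{192} (1998), 433--461 and 463--491.

\bibitem{SS} C.J. Simpson and K. Stewartson, \emph{A note on a boundary-layer collision on a rotating sphere}, Z. Angew. Math. Phys. \textbf{33} (1982), 370--378.

\bibitem{vD} L.L. van Dommelen, \emph{On the Lagrangian description of unsteady boundary-layer separation. Part 2. The spinning sphere}, J. Fluid Mech. \textbf{210} (1990), 627--645.

\bibitem{VY} A.F. Vasseur and J. Yang, \emph{Boundary vorticity estimates for Navier--Stokes and application to the inviscid limit}, SIAM J. Math. Anal. \textbf{55} (2023), 3081--3107.

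\end{thebibliography}

\end{document}
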